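\documentclass[a4paper]{amsart}

\usepackage[a4paper, margin=2.4cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmD}{Theorem D}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{qn}[thm]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ccl}{ccl}
\DeclareMathOperator{\id}{id}
\newcommand{\Tn}{\mathbb{T}_n}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\emp}{\varnothing}
\newcommand{\cl}[1]{\langle #1 \rangle}
\newcommand{\Fr}{Fra\"{i}ss\'{e} }

\title[Simplicity via three-amalgamation]{Simplicity of the automorphism groups of the generic hypertournament and the semigeneric tournament via three-amalgamation}
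\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C15, 20B27, 20E32}
\keywords{automorphism group, simple group, amalgamation, hypertournament, semigeneric tournament}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the result of Bernert, Sullivan, Winkel and Yang that the generic $n$-hypertournament and the semigeneric tournament have simple automorphism groups. We obtain more: in each of these groups, every element is a product of twelve conjugates of any given non-identity element. A single argument covers both structures. It needs no expansion and no stationary independence relation, only two properties of one-point extensions.
\end{abstract}

\maketitle

\section{Introduction}

A countably infinite relational structure is a \emph{\Fr structure} if each isomorphism between two of its finite substructures is the restriction of an automorphism. Bernert, Sullivan, Winkel and Yang \cite{BSWY26} proved that the generic $n$-hypertournament and the semigeneric tournament, two \Fr structures to which the earlier general theorems do not apply, have simple automorphism groups. The purpose of this paper is to give a simpler proof.

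\subsection{Background}

\subsubsection*{Stationary independence relations}

Truss \cite{Tru85} proved that the automorphism group of the Rado graph is simple. Many later results of this kind rest on a Baire category argument of Lascar \cite{Las92}. Macpherson and Tent \cite{MT11} brought this argument to free amalgamation classes, Tent and Ziegler \cite{TZ13} to structures with a stationary independence relation, and Li \cite{Li19}, \cite{Li21} to structures with a stationary weak independence relation (SWIR). In each case the structure has a canonical way of amalgamating finite substructures.

\subsubsection*{SWIR expansions}

For $n \geq 3$ the generic $n$-hypertournament has no SWIR, and neither does the semigeneric tournament \cite[Lemmas 4.2 and 7.6]{BSWY26}. The proofs in \cite{BSWY26} therefore pass to an expansion which has one. They construct automorphisms of the expansion that move almost maximally, apply Li's theorem to these, and then transfer simplicity back to the original group. For the semigeneric tournament, the transfer takes two further inductive constructions of generic transversals.

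\subsection{Results}

\begin{defn}
Let $n \geq 2$. An \emph{$n$-hypertournament} is a set with an $n$-ary relation $R$, holding only of tuples of distinct points, such that on each $n$-element subset $R$ holds for exactly one of the two $\mathrm{Alt}_n$-orbits of enumerations. The \emph{generic $n$-hypertournament} $\Tn$ is the \Fr limit of the finite $n$-hypertournaments.
\end{defn}

\begin{defn}
Consider the finite oriented graphs in which being equal or non-adjacent is an equivalence relation, whose classes are called \emph{parts}. For $u, v$ in different parts, let $e(u,v) \in \Zt$ be $1$ if $u \to v$ and $0$ otherwise. The \emph{parity condition} says that
\[
e(u,v) + e(u,v') = e(u',v) + e(u',v')
\]
whenever $u, u'$ lie in one part and $v, v'$ in another. The graphs satisfying it form a \Fr class (\cite{Che87}), whose limit is the \emph{semigeneric tournament} $\Sg$.
\end{defn}

We prove the following quantitative forms of Theorems A and D of \cite{BSWY26}, keeping the letters used there.

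\begin{thmA}
Let $n \geq 3$ and $g \in \Aut(\Tn) \setminus \{\id\}$. Every element of $\Aut(\Tn)$ is a product of $12$ conjugates of $g$. In particular, $\Aut(\Tn)$ is simple.
\end{thmA}

\begin{thmD}
Let $g \in \Aut(\Sg) \setminus \{\id\}$. Every element of $\Aut(\Sg)$ is a product of $12$ conjugates of $g$. In particular, $\Aut(\Sg)$ is simple.
\end{thmD}

The remaining results of \cite{BSWY26} (its Fact B and Theorem C) concern other structures, and we do not treat them. Apart from the basic properties of \Fr limits, our proof uses only the fact that the automorphism group of a countable structure is a Polish group.

\subsection{The approach: three-amalgamation in place of stationarity}

Suppose that we want a product of two conjugates to send a tuple $\bar u$ to a tuple $\bar w$. We need an intermediate tuple $\bar v$ with a prescribed type over $\bar u$ and a prescribed type over $\bar w$. In $\Tn$ and $\Sg$, two such prescriptions are compatible as soon as they agree over the base and the tuples involved share no points or parts outside it. It does not matter which relations hold between the tuples. So there is no need to single out a canonical amalgam, and an automorphism only has to move tuples off themselves, which every non-identity automorphism does.

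Several ingredients come from earlier work. The plan of showing that a product of conjugation maps sends open sets to somewhere dense sets, and finishing by Baire category, is that of \cite{Las92}, \cite{MT11} and \cite{TZ13}. Our condition (Am) below is a form of the independence theorem for simple theories \cite{KP97}. Our condition (Mov) is a variant of the hypothesis of \cite[Lemma 5.1]{TZ13}. Lemma \ref{l:move} and the verifications of (Mov) follow ideas in \cite[Lemmas 3.1, 4.7 and 7.12--7.14]{BSWY26}, and are proved here in full. The new step is the density argument of Subsection \ref{ss:dense}, which takes the place of the expansions, Li's theorem and the transfer.

\subsection{The structure of the paper}

Section \ref{s:crit} proves a general criterion for simplicity. Sections \ref{s:Tn} and \ref{s:sg} check its two hypotheses for $\Tn$ and $\Sg$. Section \ref{s:qns} contains two questions.

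\section{A criterion for simplicity} \label{s:crit}

In this section $M$ is a countably infinite structure and $G = \Aut(M)$. We fix a $G$-invariant equivalence relation on $M$, call its classes \emph{parts}, and write $P_x$ for the part of $x$. For $\Tn$ this relation will be equality.

\begin{notn}
The letters $A, B, D, F, X, Y$ denote finite subsets of $M$. Tuples are finite, and a tuple used as a set stands for its set of entries. We write $G_{(A)}$ for the pointwise stabiliser of $A$, and $\bar a \equiv_A \bar b$ if some element of $G_{(A)}$ sends $\bar a$ to $\bar b$. For $g \in G$, put
\[
\ccl_A(g) = \{h g h^{-1} \mid h \in G_{(A)}\}.
\]
Finally, let
\[
\cl{X} = X \sqcup \{P_x \mid x \in X\}
\]
be the finite set consisting of the points of $X$ and their parts, each part counting as one element. We have $\cl{X \cup Y} = \cl{X} \cup \cl{Y}$ and $g\cl{X} = \cl{gX}$, and $G_{(X)}$ fixes every element of $\cl{X}$.
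\end{notn}

\begin{thm} \label{t:crit}
Suppose that the following two conditions hold.
\begin{itemize}[leftmargin=3.6em]
\item[\textup{(Am)}] Let $A \sub X \cap Y$ with $\cl{X} \cap \cl{Y} = \cl{A}$. Let $x, y \in M \setminus A$ satisfy $x \equiv_A y$, $\cl{x} \cap \cl{X} \sub \cl{A}$ and $\cl{y} \cap \cl{Y} \sub \cl{A}$. Then there is $z \in M$ with $z \equiv_X x$ and $z \equiv_Y y$.
\item[\textup{(Mov)}] Let $g \in G \setminus \{\id\}$, $A \sub F$ and $x \in M \setminus A$. Then there is $y \equiv_A x$ such that each element of $\cl{y} \setminus \cl{A}$ lies outside $\cl{F}$ and is moved by $g$.
\end{itemize}
Then for each $g \in G \setminus \{\id\}$, every element of $G$ is a product of $12$ conjugates of $g$.
\end{thm}

We assume (Am) and (Mov) for the rest of the section.

\subsection{Step 1: from points to tuples}

\begin{lem} \label{l:am}
Let $A \sub X \cap Y$ with $\cl{X} \cap \cl{Y} = \cl{A}$. Let $\bar a \equiv_A \bar b$ with $\cl{\bar a} \cap \cl{X} \sub \cl{A}$ and $\cl{\bar b} \cap \cl{Y} \sub \cl{A}$. Then there is $\bar c$ with $\bar c \equiv_X \bar a$ and $\bar c \equiv_Y \bar b$.
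\end{lem}

\begin{proof}
We use induction on the length of the tuples, the empty case being trivial. Write $\bar a = (x, \bar a')$ and $\bar b = (y, \bar b')$. There is $z$ with $z \equiv_X x$ and $z \equiv_Y y$: if $x \in A$ take $z = x = y$, and otherwise use (Am). Moving $\bar a$ by $G_{(X)}$ and $\bar b$ by $G_{(Y)}$ affects neither the hypotheses nor the conclusion, so we may assume $x = y = z$.

Adding $z$ to each of $A, X, Y$ adds $\cl{z}$ to each of $\cl{A}, \cl{X}, \cl{Y}$. Hence the hypotheses hold for $\bar a', \bar b'$ and the enlarged sets. Induction gives a tuple $\bar c'$, and we take $\bar c = (z, \bar c')$.
\end{proof}

\begin{lem} \label{l:move}
Let $g \in G \setminus \{\id\}$. For all $A$ and $X$ there is $s \in \ccl_A(g)$ with $\cl{X} \cap s\cl{X} \sub \cl{A} \cap g\cl{A}$.
\end{lem}

\begin{proof}
Let $x \in X \setminus A$, and take $y \equiv_A x$ from (Mov) with $F = A \cup gA \cup g^{-1}A$. The set $Z = \cl{y} \setminus \cl{A}$ consists of $y$ and possibly $P_y$, and $g$ moves each of its elements, so $Z \cap gZ = \emp$. By the choice of $F$, also $Z \cap g\cl{A} = \emp$ and $gZ \cap \cl{A} = \emp$. Thus adding $y$ to $A$ does not change $\cl{A} \cap g\cl{A}$.

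Move $X$ by an element of $G_{(A)}$ sending $x$ to $y$, add $y$ to $A$, and repeat. After at most $|X|$ steps we obtain $h$, fixing the original set $A$ pointwise, with $\cl{hX} \cap g\cl{hX} \sub \cl{A} \cap g\cl{A}$. Apply $h^{-1}$, which fixes each element of the right-hand side, and take $s = h^{-1}gh$.
\end{proof}

\subsection{Step 2: products of six conjugates are somewhere dense} \label{ss:dense}

Fix a finite set $B \sub M$, possibly empty.

\begin{defn}
An element $\gamma \in G$ is \emph{good} (over $B$) if $\gamma \neq \id$ and $\gamma\cl{B} \cap \gamma^{-1}\cl{B} \sub \cl{B}$.
\end{defn}

Good elements are useful because they allow us to keep control of the coset of $G_{(B)}$ in Lemma \ref{l:move}.

\begin{lem} \label{l:coset}
Let $\gamma$ be good. For each $X$ there is $s \in \ccl_B(\gamma) \cap G_{(B)}\gamma$ with $\cl{X} \cap s\cl{X} \sub \cl{B}$.
\end{lem}

\begin{proof}
Let $A = B \cup \gamma^{-1}B$. As $\gamma$ is good, $\cl{A} \cap \gamma\cl{A} = \cl{B}$. So Lemma \ref{l:move} gives $s = h^{-1}\gamma h$ with $h \in G_{(A)}$ and $\cl{X} \cap s\cl{X} \sub \cl{B}$. For $b \in B$, the element $h$ fixes both $\gamma^{-1}b$ and $b$, so $s\gamma^{-1}b = b$. Thus $s \in G_{(B)}\gamma$.
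\end{proof}

\begin{lem} \label{l:good}
For all $g_1, g_2 \in G \setminus \{\id\}$, the set $\ccl_B(g_2)\ccl_B(g_1)$ contains a good element.
\end{lem}

\begin{proof}
Pick $v \in M \setminus B$ and let $D = B \cup g_1B \cup \{v, g_1v\}$. By Lemma \ref{l:move}, there is $t \in \ccl_B(g_2)$ with
\[
\cl{D} \cap t\cl{D} \sub \cl{B}.
\]
Let $X = tg_1B \cup t^{-1}B$. By Lemma \ref{l:move} for $g_1^{-1}$, there is $s \in \ccl_D(g_1) \sub \ccl_B(g_1)$ with
\[
\cl{X} \cap s^{-1}\cl{X} \sub \cl{D}.
\]
By the choice of $D$, the elements $s$ and $g_1$ agree on $B \cup \{v\}$.

Let $\gamma = ts$. Then $\gamma B \sub X \cap tD$ and $\gamma^{-1}B \sub s^{-1}X$, so the two displayed inclusions give
\[
\gamma\cl{B} \cap \gamma^{-1}\cl{B} \sub \cl{D} \cap t\cl{D} \sub \cl{B}.
\]
Also $\gamma v \in tD$, while $v \in D \setminus B$ and so $v \notin tD$. Hence $\gamma \neq \id$.
\end{proof}

\begin{prop} \label{p:dense}
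Let $\gamma_1, \gamma_2, \gamma_3$ be good. Then the closure of $\ccl_B(\gamma_3)\ccl_B(\gamma_2)\ccl_B(\gamma_1)$, in the topology of pointwise convergence, contains the open set $G_{(B)}\gamma_3\gamma_2\gamma_1$.
\end{prop}

\begin{proof}
Let $f \in G_{(B)}\gamma_3\gamma_2\gamma_1$ and let $\bar x_0$ be a tuple. We must find $s_i \in \ccl_B(\gamma_i)$ with $s_3s_2s_1\bar x_0 = f\bar x_0$.

For $i = 1, 2, 3$, put $\bar x_i = \gamma_i\bar x_{i-1}$. By lengthening $\bar x_0$, we may assume that each of $\bar x_0, \ldots, \bar x_3$ contains $B$. Let $O_i$ be the $G_{(B)}$-orbit of $\bar x_i$. Then every tuple in $O_i$ contains $B$, and $\bar w := f\bar x_0$ lies in $O_3$. Define
\[
R_i = \{(\bar a, \bar b) \in O_{i-1} \times O_i \mid \bar b = s\bar a \text{ for some } s \in \ccl_B(\gamma_i)\}.
\]
Each $R_i$ is $G_{(B)}$-invariant. It suffices to find $\bar u, \bar v$ with $(\bar x_0, \bar u) \in R_1$, $(\bar u, \bar v) \in R_2$ and $(\bar v, \bar w) \in R_3$.

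Apply Lemma \ref{l:coset} to $\gamma_1$ and $X = \bar x_0 \cup \bar w$, and let $\bar u = s\bar x_0$. As $s \in G_{(B)}\gamma_1$, we have $\bar u \in O_1$. Thus
\[
(\bar x_0, \bar u) \in R_1, \qquad \cl{\bar u} \cap \cl{\bar w} = \cl{B}.
\]
Similarly, for $i = 2, 3$, Lemma \ref{l:coset} applied to $\gamma_i$ and $X = \bar x_{i-1}$ gives a pair $(\bar x_{i-1}, \bar y_i) \in R_i$ with $\cl{\bar x_{i-1}} \cap \cl{\bar y_i} = \cl{B}$. Translate these pairs by elements of $G_{(B)}$ sending $\bar x_1$ to $\bar u$ and $\bar y_3$ to $\bar w$ respectively. We obtain $\bar a, \bar b \in O_2$ with
\[
(\bar u, \bar a) \in R_2, \qquad (\bar b, \bar w) \in R_3, \qquad \cl{\bar a} \cap \cl{\bar u} = \cl{\bar b} \cap \cl{\bar w} = \cl{B}.
\]
Since $\bar a \equiv_B \bar b$, Lemma \ref{l:am} gives $\bar v$ with $\bar v \equiv_{\bar u} \bar a$ and $\bar v \equiv_{\bar w} \bar b$. As $\bar u$ and $\bar w$ contain $B$, both equivalences are witnessed by elements of $G_{(B)}$. By invariance, $(\bar u, \bar v) \in R_2$ and $(\bar v, \bar w) \in R_3$.
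\end{proof}

\subsection{Step 3: from approximation to equality}

The last ingredient is a standard Baire category argument. A set is \emph{somewhere dense} if its closure has non-empty interior.

\begin{lem} \label{l:baire}
Let $\varphi, \psi$ be continuous maps from a non-empty complete metric space to a metric space. Suppose that each of them has dense image and sends non-empty open sets to somewhere dense sets. Then the images of $\varphi$ and $\psi$ intersect.
\end{lem}

\begin{proof}
Consider triples $(U, V, W)$ of non-empty open sets with $W \sub \overline{\varphi(U)} \cap \overline{\psi(V)}$. The whole spaces form such a triple. Given a triple and $\varepsilon > 0$, we construct another as follows.

Shrink $W$ so that it has diameter $< \varepsilon$. Choose a non-empty open set $U'$ of diameter $< \varepsilon$ with $\overline{U'} \sub U \cap \varphi^{-1}(W)$. As $\varphi(U')$ is a somewhere dense subset of $W$, its closure contains a non-empty open set $W_1 \sub W$. In the same way, choose a non-empty open set $V'$ of diameter $< \varepsilon$ with $\overline{V'} \sub V \cap \psi^{-1}(W_1)$, and a non-empty open set $W' \sub W_1 \cap \overline{\psi(V')}$. Then $(U', V', W')$ is again such a triple, and $\varphi(U') \cup \psi(V')$ has diameter $< \varepsilon$.

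Iterate with $\varepsilon \to 0$. By completeness, the sets $U$ have a common point $u$ and the sets $V$ have a common point $v$. Then $\varphi(u) = \psi(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Let $g \in G \setminus \{\id\}$, and define a continuous map $\varphi : G^6 \to G$ by
\[
\varphi(h_1, \ldots, h_6) = (h_6gh_6^{-1}) \cdots (h_1gh_1^{-1}).
\]
A non-empty open set $U \sub G^6$ contains a set $G_{(B)}h_1 \times \cdots \times G_{(B)}h_6$ with $B$ finite. Put $g_i = h_igh_i^{-1}$. For $i = 1, 2, 3$, Lemma \ref{l:good} gives $\gamma_i \in \ccl_B(g_{2i})\ccl_B(g_{2i-1})$ which is good over $B$. This product set is invariant under conjugation by $G_{(B)}$, so it contains $\ccl_B(\gamma_i)$. Therefore
\[
\varphi(U) \supseteq \ccl_B(g_6) \cdots \ccl_B(g_1) \supseteq \ccl_B(\gamma_3)\ccl_B(\gamma_2)\ccl_B(\gamma_1).
\]
By Proposition \ref{p:dense}, the closure of $\varphi(U)$ contains a coset of $G_{(B)}$. So $\varphi(U)$ is somewhere dense. Taking $U = G^6$ and $B = \emp$ shows that $\varphi$ has dense image.

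Let $f \in G$. As $k \mapsto fk^{-1}$ is a homeomorphism of $G$, the map $\psi(v) = f\varphi(v)^{-1}$ has the same two properties. Since $G^6$ is completely metrisable, Lemma \ref{l:baire} gives $u, v \in G^6$ with $\varphi(u) = \psi(v)$. Thus $f = \varphi(u)\varphi(v)$, a product of $12$ conjugates of $g$.
\end{proof}

\section{The generic \texorpdfstring{$n$}{n}-hypertournament} \label{s:Tn}

Let $n \geq 3$. We take the parts of $\Tn$ to be singletons, so that (Am) and (Mov) are statements about points alone.

Fix an enumeration $\bar w$ of each $(n-1)$-element set $W \sub \Tn$. The \emph{profile} over $X$ of a point $z \notin X$ is the function assigning to each $(n-1)$-element set $W \sub X$ the truth value of $R(z, \bar w)$. By ultrahomogeneity, two points outside $X$ are equivalent under $\equiv_X$ exactly when they have the same profile over $X$. By the extension property, every assignment of truth values is the profile of some point outside $X$.

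\begin{proof}[Proof of Theorem A]
We check the hypotheses of Theorem \ref{t:crit}.

(Am): Here $X \cap Y = A$, $x \notin X$ and $y \notin Y$. The profile of $x$ over $X$ and the profile of $y$ over $Y$ are both defined only on subsets of $A$, and there they agree. Extend their union to a profile over $X \cup Y$, and let $z$ realise it.

(Mov): Take $v$ with $gv \neq v$. As $n - 1 \geq 2$, there is an $(n-1)$-element set $W$ which contains $v$, omits $gv$, and contains a point outside $A \cup g^{-1}A$. Then $W \neq gW$, and neither $W$ nor $gW$ is contained in $A$. So there is $y \notin F \cup W \cup gW$ which has the same profile over $A$ as $x$ and satisfies $R(y, \bar w) \wedge \neg R(y, g\bar w)$. Then $y \equiv_A x$ and $gy \neq y$.
\end{proof}

\section{The semigeneric tournament} \label{s:sg}

We use the usual parts of $\Sg$. There are two kinds of point $z$ outside a finite set $X$.
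\begin{enumerate}[label=(\roman*)]
\item If $P_z \cap X = \emp$, the \emph{profile} of $z$ over $X$ is the function $u \mapsto e(z,u)$ on $X$.
\item Suppose that $z \in P_p$, where $p \in X$ is a fixed reference point. For $u \notin P_p$, the parity condition says that $e(z,u) + e(p,u)$ depends only on $P_u$. The \emph{profile} of $z$ over $X$ is the function $P_u \mapsto e(z,u) + e(p,u)$, defined on the parts other than $P_p$ which meet $X$.
\end{enumerate}
In each case the profile determines the edges between $z$ and $X$, and hence determines $z$ up to $\equiv_X$.

In each case, too, every $\Zt$-valued function on the relevant domain is the profile of a point outside $X$. By the extension property, we need only check the parity condition for the resulting one-point extension. In (i) the new point is alone in its part, so there is nothing to check. In (ii), for $q \in P_p \cap X$ and $u, u' \in X$ in a common part other than $P_p$, we have
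\[
e(z,u) + e(z,u') = e(p,u) + e(p,u') = e(q,u) + e(q,u').
\]
Note that (ii) also shows that every part is infinite.

\begin{lem} \label{l:parts}
Let $g \in \Aut(\Sg) \setminus \{\id\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $P_v = P_{v'}$ and $y \notin P_v \cup gP_v$. If
\begin{equation} \label{e:odd}
e(y,v) + e(y,v') + e(y,gv) + e(y,gv') = 1,
\end{equation}
then $gP_y \neq P_y$.
\item There are infinitely many parts $Q$ with $gQ \neq Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): If $gy \in P_y$, the parity condition gives
\[
e(y,gv) + e(y,gv') = e(gy,gv) + e(gy,gv') = e(y,v) + e(y,v'),
\]
contrary to \eqref{e:odd}.

(b): Take $v$ with $gv \neq v$, and $v' \in P_v \setminus \{v, gv\}$. Then $gv$ occurs exactly once in the list $v, v', gv, gv'$. So by (i) there is $y$ satisfying \eqref{e:odd} whose part avoids these points and any given finite set. Now apply (a).
\end{proof}

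\begin{proof}[Proof of Theorem D]
We check the hypotheses of Theorem \ref{t:crit}.

(Am): Here $x \notin X$ and $y \notin Y$. Suppose first that $P_x$ misses $A$. Then so does $P_y$, and hence $P_x$ misses $X$ and $P_y$ misses $Y$. The profiles of $x$ over $X$ and of $y$ over $Y$ are of kind (i), and they agree on $X \cap Y = A$.

Suppose instead that $P_x$ contains some $p \in A$. Then $P_y = P_p$, and both profiles are of kind (ii) with reference point $p$. A part meeting both $X$ and $Y$ meets $A$, so again the profiles agree wherever both are defined. In either case their union is a profile over $X \cup Y$, and we let $z$ realise it.

(Mov): By Lemma \ref{l:parts}(b), there is a part $Q$ such that $Q$ and $gQ$ are distinct and both miss $F$. Take distinct $v, v' \in Q$, and let $X = F \cup \{v, v', gv, gv'\}$.

Suppose that $P_x$ misses $A$. By (i), there is $y$ with $P_y \cap X = \emp$ which has the same profile over $A$ as $x$ and satisfies \eqref{e:odd}. By Lemma \ref{l:parts}(a), $g$ moves $P_y$, and so it also moves $y$.

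Suppose instead that $P_x$ contains some $p \in A$. The values of a profile of kind (ii) at $Q$ and $gQ$ can be chosen independently of each other and of its values at the parts meeting $A$. So there is $y \in P_p \setminus X$ which has the same profile over $A$ as $x$ and satisfies $e(y,v) \neq e(y,gv)$. Then $\cl{y} \setminus \cl{A} = \{y\}$ and $gy \neq y$. In both cases $y$ is as required.
\end{proof}

\section{Further questions} \label{s:qns}

We have not tried to minimise the number of conjugates. For the Rado graph, Truss \cite{Tru03} showed that three suffice to express any non-identity automorphism.

\begin{qn}
What is the least number that can replace $12$ in Theorems A and D?
\end{qn}

It is asked in \cite{BSWY26} whether the generic $H_4$-free $3$-hypertournament has a simple automorphism group. The normal subgroup problem is raised in \cite{Sul26} for a larger family of ultrahomogeneous hypertournaments.

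\begin{qn}
Can (Am) be weakened, at the cost of using more conjugates, so that Theorem \ref{t:crit} applies to these structures?
\end{qn}

\begin{thebibliography}{BSWY26}

\bibitem[BSWY26]{BSWY26}
T. Bernert, R. Sullivan, J. Winkel and S. Yang, \emph{Determining the normal subgroups of the automorphism groups of ultrahomogeneous structures via stabilisers}, arXiv:2603.27890, 2026.

\bibitem[Che87]{Che87}
G. Cherlin, \emph{Homogeneous directed graphs. The imprimitive case}, Logic Colloquium '85, Stud. Logic Found. Math. 122, North-Holland, 1987, 67--88.

\bibitem[KP97]{KP97}
B. Kim and A. Pillay, \emph{Simple theories}, Ann. Pure Appl. Logic 88 (1997), 149--164.

\bibitem[Las92]{Las92}
D. Lascar, \emph{Les automorphismes d'un ensemble fortement minimal}, J. Symbolic Logic 57 (1992), 238--251.

\bibitem[Li19]{Li19}
Y. Li, \emph{Automorphism groups of homogeneous structures with stationary weak independence relations}, arXiv:1911.08540, 2019.

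\bibitem[Li21]{Li21}
Y. Li, PhD thesis, Imperial College London, 2021.

\bibitem[MT11]{MT11}
D. Macpherson and K. Tent, \emph{Simplicity of some automorphism groups}, J. Algebra 342 (2011), 40--52.

\bibitem[Sul26]{Sul26}
R. Sullivan, \emph{Ultrahomogeneous hypertournaments}, arXiv:2611.07292, 2026.

\bibitem[Tru85]{Tru85}
J. K. Truss, \emph{The group of the countable universal graph}, Math. Proc. Cambridge Philos. Soc. 98 (1985), 213--245.

\bibitem[Tru03]{Tru03}
J. K. Truss, \emph{The automorphism group of the random graph: four conjugates good, three conjugates better}, Discrete Math. 268 (2003), 257--271.

\bibitem[TZ13]{TZ13}
K. Tent and M. Ziegler, \emph{On the isometry group of the Urysohn space}, J. Lond. Math. Soc. (2) 87 (2013), 289--303.

\end{thebibliography}

\end{document}
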